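\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\integer}{\mathbb{Z}}
\newcommand{\Cx}{\mathbb{C}^*}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Vect}{\mathit{Vect}}
\newcommand{\sVect}{\mathit{sVect}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\FPdim}{FPdim}
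\DeclareMathOperator{\BrPic}{BrPic}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Normal forms and class numbers for fusion categories]{Normal Forms and Class Numbers for Fusion Categories up to weak Morita Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to every braided fusion category a canonical finite group $G$ and a canonical $G$-crossed category. Up to one fermion, its neutral component is a product of a pointed category and simple categories. We determine which crossed categories occur. This lists, without repetition, the weak Morita equivalence classes of pointed fusion categories, and more generally of weakly group-theoretical ones. The canonical subcategory $\Rep(G)$ lies in an equivariantly contractible complex of Tannakian subcategories. From this we obtain an exact formula for the number of Morita classes of pointed fusion categories of any given dimension. In odd dimension the formula involves only group cohomology, and in odd prime power dimension it has a companion mass formula.
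\end{abstract}

\maketitle

\section*{Introduction}

A finite group $H$ and a class $\omega\in H^3(H,\Cx)$ define a pointed fusion category $\Vect(H,\omega)$. Two fusion categories are weakly Morita equivalent exactly when their Drinfeld centers are braided equivalent \cite[Thm.~3.1]{ENOW}. For pointed categories, Naidu \cite{Naidu} and Uribe \cite{Uribe} determined when this happens: an abelian normal subgroup is replaced by its dual, and the extension class trades places with a component of $\omega$.

The purpose of that criterion in \cite{Uribe} is to classify the Morita classes of any given dimension. What are these classes, and how many are there? The criterion does not single out a member of each class, and the modular data do not separate the classes \cite{MS2}. So far the answer has been worked out case by case, for instance in dimensions $8$ \cite{MU}, $pq$ \cite{MS2} and $p^3$ \cite{MMU}, and by computer in dimensions below $32$ \cite{MS1}.

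The same difficulty arises for every braided fusion category $\BB$. Drinfeld, Gelaki, Nikshych and Ostrik \cite{DGNO} describe $\BB$ in terms of a maximal Tannakian subcategory $\Rep(G)$ and the corresponding core. The core is an invariant of $\BB$, but $G$ is not. Green and Nikshych \cite{GN} obtain a canonical group, and a complete invariant, from the intersection of all maximal Tannakian subcategories. This reduces the problem to the categories they call reductive, which they classify in special cases.

We construct a canonical Tannakian subcategory which leaves only pointed and simple categories to be understood. The main result is Theorem \ref{main}. It states that the assignment $(G,\XX)\mapsto \XX^G$ is a bijection
$$\{\text{balanced braided $G$-crossed fusion categories}\}/\cong\ \longrightarrow\ \{\text{braided fusion categories}\}/\simeq,$$
where $G$ ranges over all finite groups. Being balanced is a finite list of conditions, one for each term of the radical series of $G$. It forces the neutral component $\XX_1$ to be, up to one fermion, a product of a pointed category and simple categories (Proposition \ref{structure}). For the center of a weakly group-theoretical category, $\XX_1$ is just a metric group. So each Morita class of such categories has exactly one normal form, and no dualities remain to be checked (Corollary \ref{morita}).

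The second result is that the Tannakian subcategories whose neutral component has this form make up an equivariantly contractible poset (Theorem \ref{contractible}). Euler characteristics then count the classes with no reference to the balancing conditions (Theorem \ref{count}). For odd $n$, the number of Morita classes of pointed fusion categories of dimension $n$ is
$$h(n)=\sum_{(G,M)}\ \sum_{m\geq0}(-1)^m\,\Big|\big(\HH(G,M)\times \Fl_m(M)\big)\big/\Aut(G,M)\Big|.$$
Here $M$ is a semisimple orthogonal $G$-module with a Lagrangian submodule, and $|G|^2|M|=n^2$. The set $\HH(G,M)$ consists of the classes of pairs $(w,\epsilon)$ with $w\in Z^2(G,M)$ and $\delta\epsilon=w\wedge w$, and $\Fl_m(M)$ is the set of flags of $m$ nonzero isotropic submodules. Theorem \ref{mass} gives the corresponding mass formula.

The model for the normal form is the classification of metric Lie algebras by Kath and Olbrich \cite{KO}. From them we take the use of higher socles, the word \emph{balanced}, and the shape of the set $\HH(G,M)$. The analogy with metric Lie algebras is the guiding principle of \cite{DGNO}, and the poset technique is Quillen's \cite{Quillen}. We do not classify the simple braided fusion categories. Our formulas take finite groups and their cohomology as input, and for even $n$ they use the extension data of \cite{ENOH} in place of explicit cocycles. In \S\ref{examples} we work out some normal forms and recover the class number in dimension $p^3$.

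\section{Preliminaries}

All categories are $\mathbb{C}$-linear, $\BB$ is a braided fusion category, and subcategory means fusion subcategory.

\subsection{The lattice of subcategories}\label{lattice}
The subcategories of $\BB$ form a finite lattice under $\cap$ and $\vee$. We write $[A,B]$ for an interval. We say that $B$ \emph{covers} $A$ if $A\subsetneq B$ and nothing lies strictly between them.

Let $R_A=\sum \FPdim(X)X$, summed over the simple objects of $A$. The Grothendieck ring of $\BB$ is commutative, so $R_AR_B$ is a Frobenius--Perron eigenvector for $A\vee B$. Comparing coefficients of the unit gives $R_AR_B=\FPdim(A\cap B)R_{A\vee B}$. Therefore
$$\FPdim(A)\FPdim(B)=\FPdim(A\cap B)\FPdim(A\vee B),$$
and the lattice is modular. In particular $[A\cap B,A]\cong[B,A\vee B]$. Thus if $C$ covers $A$ and $A\subset B$, then $C\vee B$ equals or covers $B$, and dually.

An interval $[A,B]$ is \emph{semisimple} if $B$ is generated by $A$ and covers of $A$. In a finite modular lattice this is equivalent to $[A,B]$ being complemented. It is also equivalent to $A$ being an intersection of $B$ and subcategories covered by $B$. Subintervals of a semisimple interval are semisimple \cite[Ch.~IV]{Birkhoff}.

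Let $A'$ be the centralizer of $A$ in $\BB$, and put $Z=\BB'$. The M\"uger center of $A$ is $A\cap A'$. We have $(A\vee B)'=A'\cap B'$ and $A''=A\vee Z$ \cite[\S3]{DGNO}. Hence $A\mapsto A'$ is an order reversing involution of $[Z,\BB]$.

By Deligne's theorem a symmetric category $A$ has a largest Tannakian subcategory $A_+$, of index at most two. So $A$ equals or covers $A_+$, and $A_+=A\cap B_+$ whenever $A\subset B$ are symmetric. If $T$ is Tannakian and centralizes $A$, the modular law gives
\begin{equation}\label{even}
(A\vee T)_+=A_+\vee T.
\end{equation}

\subsection{Crossed categories}\label{crossed}
A \emph{datum} is a pair $(G,\XX)$, where $G$ is a finite group and $\XX=\bigoplus_{g}\XX_g$ is a braided $G$-crossed fusion category. The grading need not be faithful. An isomorphism of data is an isomorphism of groups together with a compatible equivalence of crossed categories. We write $\DD=\XX_1$, and $\XX_N=\bigoplus_{g\in N}\XX_g$ for a normal subgroup $N$. The following facts are in \cite[\S4]{DGNO}.
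\begin{itemize}
\item The assignment $(G,\XX)\mapsto(\XX^G,\Rep(G))$ is a bijection from isomorphism classes of data to equivalence classes of pairs $(\BB,T)$ with $T\subset\BB$ Tannakian.
\item The map $S\mapsto S^G$ identifies the lattice of $G$-stable subcategories of $\XX$ with $[T,\BB]$. Moreover $\Rep(G/N)'=(\XX_N)^G$, and in particular $T'=\DD^G$.
\item For $S\subset\DD$ this identification respects centralizers, and $S^G$ is symmetric, respectively Tannakian, if and only if $S$ is.
\item The category $\XX^G$ is non-degenerate if and only if $\DD$ is non-degenerate and the grading is faithful. In that case $\FPdim(\XX^G)=|G|^2\FPdim(\DD)$, and we call the datum \emph{non-degenerate}.
\end{itemize}

Let $\DD$ be non-degenerate, and let $\mathfrak{P}(\DD)$ be the classifying space of its Picard 2-categorical group. The 2-groupoid of faithful $G$-crossed extensions of $\DD$ is equivalent to the space of based maps $BG\to\mathfrak{P}(\DD)$; see \cite[Thm.~7.12]{ENOH} and \cite[Thm.~8.13]{DN}. The homotopy groups of $\mathfrak{P}(\DD)$ are $\pi_1=\Aut^{br}(\DD)$, the group $\pi_2$ of invertible objects, and $\pi_3=\Cx$. The action of $\pi_1$ on based maps corresponds to changing the identification of $\XX_1$ with $\DD$. The Whitehead quadratic map $\pi_2\to\pi_3$ is the self-braiding \cite[\S7]{ENOH}.

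\subsection{Centers}\label{centers}
The dimension of a fusion category means its Frobenius--Perron dimension. We write $\CC(M,q)$ for the pointed braided category of a metric group $(M,q)$.

A non-degenerate category is the center of a pointed category if and only if it has a Lagrangian subcategory, that is, a Tannakian $L$ with $L'=L$ \cite[Thm.~4.64]{DGNO}. For a non-degenerate datum, $\XX^G$ is Witt equivalent to $\DD$, so one of them is a Drinfeld center if and only if the other is. The category $\CC(M,q)$ is a center if and only if $M$ has a Lagrangian subgroup \cite[\S5]{DMNO}.

A fusion category is \emph{weakly group-theoretical} if it is Morita equivalent to an iterated group extension of $\Vect$. This class is closed under subcategories, quotients, extensions, equivariantizations and centers \cite[Prop.~4.1]{ENOW}. We use the following case of Natale's theorem on cores \cite{Natale}. A weakly group-theoretical braided category without nontrivial Tannakian subcategories is either pointed, or the product of an Ising category and a pointed category.

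\section{The canonical Tannakian subcategory}

\subsection{Construction}
For a symmetric subcategory $A$, let $s(A)$ be generated by $A$ and by the covers of $A$ contained in $A'$. Let
$$r(A):=s(A)\cap s(A)'$$
be the M\"uger center of $s(A)$. It is symmetric and contains $A$. Define Tannakian subcategories
$$E_0:=\Vect,\qquad E_{k+1}:=r(E_k)_+ .$$
They increase with $k$, and we let $E(\BB)$ be their eventual value. By construction, every braided equivalence $\BB\to\widetilde\BB$ carries $E(\BB)$ to $E(\widetilde\BB)$.

\begin{lemma}\label{monotone}
Let $A\subset B$ be symmetric subcategories with $B\subset s(A)'$. Then $s(A)\subset s(B)$.
\end{lemma}
\begin{proof}
Let $C\subset A'$ cover $A$. Then $C\subset s(A)\subset B'$. So $C\vee B$ lies in $B'$ and equals or covers $B$.
\end{proof}

\begin{definition}
A Tannakian subcategory $T$ is \emph{reducing} if there is a symmetric subcategory $F\supset Z$ such that $F_+=T$ and $[F,F']$ is semisimple. We call $F$ a \emph{witness} for $T$. A datum $(G,\XX)$ is \emph{reduced} if $\Rep(G)$ is reducing in $\XX^G$.
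\end{definition}

\begin{proposition}\label{reducing}
The subcategory $E=E(\BB)$ is reducing, with witness $F=r(E)$.
\end{proposition}
\begin{proof}
We have $F_+=E$ because the sequence $E_k$ has stabilized.

We claim that every symmetric $A$ with $E\subset A\subset s(E)'$ lies in $F$. Suppose that $A_+\neq E$. Then $A_+$ contains a cover $C$ of $E$. This $C$ is Tannakian and lies in $s(E)\cap s(E)'=F$, contradicting $F_+=E$. So $A_+=E$, and $A$ equals or covers $E$. Hence $A\subset s(E)\cap s(E)'=F$, as claimed.

Taking $A=E\vee Z$ gives $Z\subset F$. By Lemma \ref{monotone} we have $s(E)\subset s(F)$, so $r(F)\subset s(F)'\subset s(E)'$. Taking $A=r(F)$ gives $r(F)=F$.

Now $F\subset s(F)'\subset F'$. If $s(F)'\neq F$, then $s(F)'$ contains a cover of $F$. That cover lies in $r(F)=F$, which is absurd. So $s(F)'=F$, and $s(F)=s(F)''=F'$.
\end{proof}

\subsection{The neutral component of a reduced datum}
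Let $(G,\XX)$ be reduced. In this subsection centralizers are taken in $\DD$. By \S\ref{crossed}, a witness amounts to a $G$-stable subcategory $F\subset\DD$ with three properties: it is $\Vect$ or $\sVect$, it contains $\DD'$, and the lattice of $G$-stable subcategories between $F$ and $F'$ is semisimple. Note that $F''=F$, and that $F'$ has index at most two in $\DD$.

The factorization below is of the kind announced for cores in \cite[\S5]{DGNO}. A category is \emph{simple} if it is not pointed and has no proper nontrivial subcategory.

\begin{proposition}\label{structure}
We have $F'=P\vee S_1\vee\dots\vee S_t$, where $P$ is pointed, each $S_i$ is a non-pointed cover of $F$ with M\"uger center $F$, and the factors centralize each other. Moreover:
\begin{enumerate}
\item If $F=\Vect$, then $\DD\simeq P\boxtimes S_1\boxtimes\dots\boxtimes S_t$, and the $S_i$ are simple and non-degenerate.
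\item If $\XX^G$ is weakly group-theoretical, then $\DD$ is pointed, or is the product of an Ising category and a pointed category.
\end{enumerate}
\end{proposition}
\begin{proof}
Call the covers of $F$ in $F'$ \emph{atoms}. They need not be $G$-stable. Let $C\subset F'$ be minimal among the $G$-stable subcategories properly containing $F$. The atoms in $C$ generate a $G$-stable subcategory, which must be $C$. Hence $F'$ is generated by $F$ and the atoms.

Let $S\neq\widetilde S$ be atoms, and let $X\in S$ and $Y\in\widetilde S$ be simple. If $F=\sVect$, its odd object fixes no simple object of $F'$ \cite[Prop.~2.6]{ENOW}. So in either case the unit is the only simple object of $F$ that occurs in $X^*\otimes X$. Since $S\cap\widetilde S=F$, the space
$$\End(X\otimes Y)=\Hom(X^*\otimes X,Y\otimes Y^*)$$
has dimension one. The double braiding of $X$ and $Y$ is therefore a scalar, and $X^*\otimes X$ centralizes $Y$ \cite[\S3.3]{DGNO}. If $X$ is not invertible, then $X^*\otimes X$ and $F$ generate $S$.

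Thus a non-pointed atom centralizes every other atom. It is not symmetric, for otherwise it would lie in $F''=F$. So its M\"uger center is $F$. Let $S_1,\dots,S_t$ be the non-pointed atoms, and let $P$ be generated by $F$ and the pointed atoms. This proves the first assertion. Part (1) follows from M\"uger's factorization theorem \cite[Thm.~3.13]{DGNO}.

For (2), put $K=F\vee S_1\vee\dots\vee S_t$. A pointed atom in $K$ would centralize both $K$ and $P$, and so would lie in $F''=F$. Hence $K$ contains no pointed atom, and therefore no symmetric atom. It follows that $K$ has no nontrivial Tannakian subcategory, since together with $F$ such a subcategory would generate a symmetric category larger than $F$.

By Natale's theorem, $K$ is pointed or has an Ising factor. The fermion of an Ising factor is not central in $K$, so it does not lie in $F$, and $K$ would contain a pointed atom. Thus $K$ is pointed, $t=0$, and $F'$ is pointed.

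If $\DD\neq F'$, then $\DD$ is non-degenerate and $F=\sVect$. By \cite[Prop.~2.6]{ENOW} we have $F'\simeq F\boxtimes P_1$ with $P_1$ pointed and non-degenerate. So $\DD\simeq P_1\boxtimes I$ with $\FPdim(I)=4$, and $I$ is pointed or Ising.
\end{proof}

\begin{cor}\label{types}
Let $(G,\XX)$ be a reduced non-degenerate datum.
\begin{enumerate}
\item $\XX^G$ is the center of a weakly group-theoretical category if and only if $\DD\simeq\CC(M,q)$ and $M$ has a Lagrangian subgroup.
\item $\XX^G$ is the center of a pointed category if and only if $\DD\simeq\CC(M,q)$ and $M$ has a $G$-invariant Lagrangian subgroup.
\end{enumerate}
\end{cor}
\begin{proof}
For the positive spherical structures, a center has multiplicative central charge $1$ \cite[Lemma 5.27]{DMNO}. A pointed category has an eighth root of unity as its central charge, and an Ising category has a primitive sixteenth root of unity \cite[App.~A, B]{DGNO}. So the product of an Ising category and a pointed category is not a center. Now (1) follows from Proposition \ref{structure} and \S\ref{centers}.

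For (2), let $T=\Rep(G)$ and let $L\subset\XX^G$ be Lagrangian. Then $L_1=(L\cap T')\vee T$ is Tannakian, and $L_1'=(L\vee T)\cap T'=L_1$ by the modular law. So $L_1$ is a Lagrangian subcategory containing $T$. Such subcategories correspond to the $G$-stable Lagrangian subcategories of $\DD$.
\end{proof}

\section{Normal forms}

It remains to recognize, from a datum alone, when $\Rep(G)$ is the canonical subcategory of $\XX^G$.

\subsection{A criterion in the lattice}
For a Tannakian subcategory $T\subset\BB$ put
$$T_0:=\Vect,\qquad T_{k+1}:=s(T_k)\cap T.$$
Since $[T_k,s(T_k)]$ is semisimple, $T_{k+1}$ is generated by $T_k$ and its covers in $T$. In particular $T_k=T$ for large $k$.

\begin{proposition}\label{criterion}
We have $T=E(\BB)$ if and only if the following two conditions hold for every $k\geq0$:
\begin{enumerate}
\item[(a)] $s(T_k)\subset T'$;
\item[(b)] the largest Tannakian subcategory of the M\"uger center of $s(T_k)\vee T$ is $T$.
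\end{enumerate}
\end{proposition}
\begin{proof}
Assume (a) for some $k$. Then $T\subset s(T_k)'$, so $T_{k+1}\subset r(T_k)_+$. By the modular law, the M\"uger center of $s(T_k)\vee T$ is
$$(s(T_k)\vee T)\cap s(T_k)'\cap T'=(s(T_k)\vee T)\cap s(T_k)'=r(T_k)\vee T.$$
By \eqref{even}, condition (b) says that $r(T_k)_+\subset T$. Since $r(T_k)\subset s(T_k)$, this is the same as $r(T_k)_+=T_{k+1}$. So if (a) and (b) hold for all $k$, then $T_k=E_k$ for all $k$, and $T=E(\BB)$.

Conversely, let $T=E(\BB)$. Lemma \ref{monotone} gives $s(E_k)\subset s(E_{k+1})\subset\dots\subset s(T)\subset T'$. Hence
$$s(E_k)\cap T\subset r(E_k)_+=E_{k+1}\subset s(E_k)\cap T.$$
By induction $T_k=E_k$ for all $k$. Thus (a) holds and $r(T_k)_+=T_{k+1}$, which is (b).
\end{proof}

\subsection{Balanced data}
The \emph{radical series} of a finite group $G$ starts with $G_0=G$. If $G_k\neq1$, let $G_{k+1}$ be the intersection of the normal subgroups of $G$ which are maximal among those properly contained in $G_k$. If $G_k=1$, put $G_{k+1}=1$. For a $p$-group this is the lower $p$-central series. The subcategories of $T=\Rep(G)$ are the $\Rep(G/N)$, so
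$$T_k=\Rep(G/G_k).$$

Let $(G,\XX)$ be a datum and $N$ a normal subgroup. A $G$-stable subcategory $S\subset\XX$ \emph{descends to $G/N$} if the action of $G$ on the tensor category $S$ is equivalent to one inflated from $G/N$.

\begin{lemma}\label{descends}
Let $T=\Rep(G)$. A $G$-stable subcategory $S$ descends to $G/N$ if and only if there is a subcategory $A\subset\XX^G$ with $A\cap T=\Rep(G/N)$ and $A\vee T=S^G$.
\end{lemma}
\begin{proof}
Suppose that $S$ descends, and take $A=S^{G/N}\subset S^G$. Then $A\cap T=\Rep(G/N)$. Every simple object of $S$ is a summand of an object underlying one of $A$, so $A\vee T=S^G$.

Conversely, let $A$ be given. Write $\mathcal O(G)\in T$ for the algebra of functions on $G$, so that $\XX$ is the category of $\mathcal O(G)$-modules in $\XX^G$. The category $\overline A$ of $\mathcal O(G/N)$-modules in $A$ carries an action of $G/N$. Extension of scalars is a $G$-equivariant tensor functor $\overline A\to\XX$.

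Since $A\cap T=\Rep(G/N)$, the largest subobject of $\mathcal O(G)$ lying in $A$ is $\mathcal O(G/N)$. So for $X,Y\in A$ the map
$$\Hom(X,Y\otimes\mathcal O(G/N))\to\Hom(X,Y\otimes\mathcal O(G))$$
is bijective. The functor is therefore fully faithful on free modules, and hence on their summands, which exhaust $\overline A$. Its image is $S$, because $A\vee T=S^G$.
\end{proof}

\begin{definition}
Let $\XX^{(k)}$ be generated by those minimal nontrivial $G$-stable subcategories of $\XX_{G_k}$ which descend to $G/G_k$. The datum $(G,\XX)$ is \emph{balanced} if, for every $k\geq0$, the category $\XX^{(k)}$ lies in $\XX_1$ and its M\"uger center is $\Vect$ or $\sVect$.
\end{definition}

These conditions stop changing once $G_k=1$.

\subsection{Classification theorem}

\begin{theorem}\label{main}
Every braided fusion category is equivalent to $\XX^G$ for a balanced datum $(G,\XX)$, and this datum is unique up to isomorphism. Every balanced datum is reduced, so its neutral component has the form described in Proposition \ref{structure}.
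\end{theorem}
\begin{proof}
Let $(G,\XX)$ be any datum and $T=\Rep(G)$. We first show that
\begin{equation}\label{socle}
s(T_k)\vee T=(\XX^{(k)})^G.
\end{equation}
Let $A\subset T_k'$ be a cover of $T_k$ which is not contained in $T$. Then $A\cap T=T_k$, so $A\vee T$ covers $T$. It also lies in $T_k'=(\XX_{G_k})^G$. Hence $A\vee T=S^G$ for a minimal nontrivial $G$-stable $S\subset\XX_{G_k}$. By Lemma \ref{descends}, $S$ descends to $G/G_k$.

Conversely, given such an $S$, the lemma provides $A$ with $A\cap T=T_k$ and $A\vee T=S^G$. Then $A\subset T_k'$ and $[T_k,A]\cong[T,S^G]$, so $A$ covers $T_k$. This proves \eqref{socle}.

By \eqref{socle} and \S\ref{crossed}, condition (a) of Proposition \ref{criterion} says that $\XX^{(k)}\subset\XX_1$. Given (a), condition (b) says that the M\"uger center of $\XX^{(k)}$ has no nontrivial Tannakian subcategory, that is, it is $\Vect$ or $\sVect$. Therefore
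$$(G,\XX)\text{ is balanced}\iff\Rep(G)=E(\XX^G).$$

The datum corresponding to the pair $(\BB,E(\BB))$ proves existence. A braided equivalence preserves the canonical subcategories. So an equivalence between the equivariantizations of two balanced data is an equivalence of pairs, and the data are isomorphic by \S\ref{crossed}. The last assertion is Proposition \ref{reducing}.
\end{proof}

Applying the theorem to Drinfeld centers and using Corollary \ref{types}, we obtain the classification up to Morita equivalence.

\begin{cor}\label{morita}
The weak Morita equivalence classes of fusion categories are in bijection with the isomorphism classes of balanced non-degenerate data $(G,\XX)$ for which $\XX_1$ is a Drinfeld center. Under this bijection:
\begin{itemize}
\item The weakly group-theoretical classes of dimension $n$ are those for which $\XX_1\simeq\CC(M,q)$, $|G|^2|M|=n^2$, and $M$ has a Lagrangian subgroup.
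\item Such a class contains a pointed category if and only if $M$ has a $G$-invariant Lagrangian subgroup.
\end{itemize}
\end{cor}

\begin{rem}
When $\XX_1=\CC(M,q)$, the balancing conditions are tests in group cohomology. A minimal nontrivial $G$-stable subcategory $S$ either lies in $\XX_1$ or meets it trivially, and in both cases it is pointed. Its group $\Pi$ of simple objects is a simple submodule of $M$ or a minimal normal subgroup of $G$. The action of $G$ on $S$ is described by the class of the crossed product $S\rtimes G$ in $H^3(\Pi\rtimes G,\Cx)$. Then $S$ descends to $G/G_k$ exactly when $G_k$ acts trivially on $\Pi$ and this class is inflated from $\Pi\rtimes(G/G_k)$.
\end{rem}

\section{The number of weak Morita equivalence classes}

\subsection{The poset of reducing subcategories}
Let $\PP(\BB)$ be the poset of reducing subcategories of $\BB$. The group $\Aut^{br}(\BB)$ acts on it.

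\begin{lemma}\label{upward}
A Tannakian subcategory which contains a reducing subcategory is reducing.
\end{lemma}
\begin{proof}
Let $T\subset U$ be Tannakian, and let $F$ be a witness for $T$. The category $F_1=(F\cap U')\vee U$ is symmetric and contains $Z$, and $(F_1)_+=U$ by \eqref{even}. Put $W=F'\cap U'$. By the modular law,
$$F_1'=(F'\vee U)\cap U'=W\vee U=W\vee F_1.$$
So $[F_1,F_1']\cong[F_1\cap W,W]$, which is a subinterval of $[F\cap U',W]$. Since $F\cap W=F\cap U'$, the latter is isomorphic to $[F,F\vee W]$, a subinterval of $[F,F']$. Hence $[F_1,F_1']$ is semisimple.
\end{proof}

\begin{theorem}\label{contractible}
For every braided fusion category $\BB$, the poset $\PP(\BB)$ is $\Aut^{br}(\BB)$-equivariantly contractible.
\end{theorem}
\begin{proof}
Let $\PP_k$ consist of the reducing subcategories which contain $E_k$, so that $\PP_0=\PP(\BB)$. Fix $k$ and write $U=E_{k+1}$. Since $U\subset s(E_k)$, the category $U$ is generated by $E_k$ and some covers $C_1,\dots,C_j$ of $E_k$.

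Let $T\in\PP_k$ have witness $F$. We claim that $F_1=F\cap U'$ is a witness for $T\cap U'$. It is symmetric and contains $Z$ and $E_k$. We also have $(F_1)_+=T\cap U'$ and $F_1'=F'\vee U$. It remains to see that $[F_1,F_1']$ is semisimple.

Each $C_i'$ equals $E_k'$ or is covered by it, and $F'\subset E_k'$. So each $F'\cap C_i'$ equals $F'$ or is covered by it. As $[F,F']$ is semisimple, $F$ is an intersection of $F'$ and subcategories covered by $F'$. The same is then true of
$$F_1=F\cap(F'\cap C_1')\cap\dots\cap(F'\cap C_j').$$
Thus $[F_1,F']$ is semisimple, and $F'$ is generated by $F_1$ and covers of $F_1$. Each $C_i\vee F_1$ also equals or covers $F_1$. Hence $F_1'=F'\vee C_1\vee\dots\vee C_j$ is generated by $F_1$ and covers of $F_1$, which proves the claim.

By the claim and Lemma \ref{upward}, the formulas
$$\varphi(T)=T\cap U',\qquad\psi(T)=(T\cap U')\vee U$$
define maps $\varphi:\PP_k\to\PP_k$ and $\psi:\PP_k\to\PP_{k+1}$. They are order preserving and equivariant. They satisfy $T\supset\varphi(T)\subset\psi(T)$, and $\psi$ is the identity on $\PP_{k+1}$. Comparable maps of posets are homotopic \cite[\S1.3]{Quillen}, and the homotopy is equivariant when the maps are. So the inclusion $\PP_{k+1}\subset\PP_k$ is an equivariant homotopy equivalence.

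For large $k$, Proposition \ref{reducing} shows that $\PP_k$ has the invariant least element $E(\BB)$. It is therefore equivariantly contractible.
\end{proof}

Let $\PP^{[m]}$ be the set of chains of $m+1$ elements of $\PP(\BB)$. By the theorem, the fixed poset of every element of $\Aut^{br}(\BB)$ has Euler characteristic one. Burnside's lemma then gives
\begin{equation}\label{euler}
\sum_{m\geq0}(-1)^m\big|\PP^{[m]}\big|=1,\qquad\sum_{m\geq0}(-1)^m\big|\PP^{[m]}/\Aut^{br}(\BB)\big|=1.
\end{equation}

Write $h(n)$ for the number of weak Morita equivalence classes of pointed fusion categories of dimension $n$. Call a metric group $(M,q)$ with an action of $G$ \emph{reduced} in either of two cases:
\begin{itemize}
\item $M$ is a semisimple module;
\item $M$ has an invariant element $f$ of order two such that $q(f)=-1$ and $f^\perp/\langle f\rangle$ is a semisimple module.
\end{itemize}
A datum with $\XX_1=\CC(M,q)$ is reduced exactly when $M$ is. Let $\Fl_m(M)$ be the set of chains $0\subsetneq I_1\subsetneq\dots\subsetneq I_m$ of submodules on which $q=1$. For $m=0$ this set has one element.

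\begin{theorem}\label{count}
For every $n\geq1$ we have $h(n)=\sum_{m\geq0}(-1)^mc_m(n)$. Here $c_m(n)$ is the number of isomorphism classes of triples $(G,\XX,I)$ such that:
\begin{itemize}
\item $\XX$ is a faithful $G$-crossed extension of $\CC(M,q)$, with $|G|^2|M|=n^2$;
\item $M$ is reduced and has a $G$-invariant Lagrangian subgroup;
\item $I\in\Fl_m(M)$.
\end{itemize}
If the Lagrangian subgroup is not required to be invariant, the same sum counts the Morita classes of weakly group-theoretical fusion categories of dimension $n$.
\end{theorem}
\begin{proof}
Sum the second identity of \eqref{euler} over the centers $\BB$ being counted. An orbit in $\PP^{[m]}$ is an equivalence class of $\BB$ together with a chain. The least element of the chain gives a reduced datum, which Corollary \ref{types} describes. By Lemma \ref{upward} and \S\ref{crossed}, the rest of the chain is an arbitrary element of $\Fl_m(M)$.
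\end{proof}

\subsection{Cocycles in odd dimension}
Let $(M,q)$ be a metric group of odd order. Let $b$ be the symmetric bicharacter with $b(x,x)=q(x)$, and let $G$ act on $M$ by isometries. For cochains $u,v$ with values in $M$, let $u\wedge v$ be their cup product through $b$, which takes values in $\Cx$. Define $\HH(G,M)$ to be the set of pairs
$$(w,\epsilon)\in Z^2(G,M)\times C^3(G,\Cx)\qquad\text{with}\qquad\delta\epsilon=w\wedge w,$$
modulo the relation
\begin{equation}\label{relation}
(w,\epsilon)\sim\big(w+\delta u,\ \epsilon\cdot(w\wedge u)\cdot(u\wedge(w+\delta u))\cdot\delta\eta\big),
\end{equation}
for $u\in C^1(G,M)$ and $\eta\in C^2(G,\Cx)$.

The set $\HH(G,M)$ maps onto the set of classes $w\in H^2(G,M)$ for which $w\wedge w$ is trivial. The fiber over $w$ is a torsor over
$$H^3(G,\Cx)\big/\big(H^1(G,M)\wedge w\big).$$
When $M=A\oplus\Hom(A,\Cx)$ and $w=(F,\widehat F)$, the equation for $\epsilon$ is a symmetrized form of the equation $\delta\epsilon=\widehat F\wedge F$ of \cite{Uribe}.

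\begin{proposition}\label{cocycles}
Suppose that $|G|$ is odd and that $M$ has odd squarefree exponent. Then the equivalence classes of faithful $G$-crossed extensions of $\CC(M,q)$ are in bijection with
$$\coprod_{\rho:G\to O(M,q)}\HH(G,M_\rho),$$
compatibly with the actions of $\Aut(G)\times O(M,q)$.
\end{proposition}
\begin{proof}
Put $O=O(M,q)$ and $\mathfrak P=\mathfrak P(\CC(M,q))$. The homotopy groups of $\mathfrak P$ are $O$, $M$ and $\Cx$. The central element $-1\in O$ acts on $M$ as $-1$, so $H^i(O,M)=0$ for all $i$. The second Postnikov stage of $\mathfrak P$ is therefore the Borel construction $Y=K(M,2)_{hO}$. Let $\iota$ be its tautological 2-cocycle with values in $M$.

The groups $H^j(K(M,2),\Cx)$ for $j=1,2,3,4$ are $0$, $\Hom(M,\Cx)\cong M$, $0$, and the group of quadratic forms on $M$. By the Serre spectral sequence, a class in $H^4(Y,\Cx)$ which is trivial on $K(M,2)$ comes from $H^4(O,\Cx)$. The last $k$-invariant of $\mathfrak P$ restricts to the Whitehead quadratic map. So it equals $(\iota\wedge\iota)^{\pm1}\beta$ for some $\beta\in H^4(O,\Cx)$. The sign depends on conventions and only replaces $\epsilon$ by $\epsilon^{-1}$. The class $\beta$ is the obstruction to lifting the unique section $BO\to Y$ to $\mathfrak P$.

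We show that $\beta^4=1$, using Zarhin's trick. A sum of four squares is hyperbolic over $\IF_p$ for every odd prime $p$. Hence $M^{\oplus4}\cong A\oplus\Hom(A,\Cx)$ as orthogonal $O$-modules, with $A=M^{\oplus2}$. De-equivariantizing $\ZZ(\Vect(A\rtimes O,1))$ by $\Rep(O)$ gives an $O$-crossed extension of $\CC(M,q)^{\boxtimes4}$ with this action. Since $H^2(O,M^{\oplus4})=0$, the obstruction for the diagonal action therefore vanishes. The Deligne product gives a map $\mathfrak P^4\to\mathfrak P(\CC(M,q)^{\boxtimes4})$ which is multiplication on $\pi_3$. So that obstruction is $\beta^4$.

Let $U$ be the quotient of $\Cx$ by the roots of unity of 2-power order. It is uniquely 2-divisible, so $\beta$ becomes trivial in $H^4(O,U)$. As $|G|$ is odd, $H^i(G,\Cx)\cong H^i(G,U)$ for $i>0$. Thus replacing $\pi_3=\Cx$ by $U$ does not change the space of based maps from $BG$. We may therefore replace $\mathfrak P$ by the homotopy fiber of $\iota\wedge\iota:Y\to K(\Cx,4)$.

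A based map from $BG$ to this fiber is a triple $(\rho,w,\epsilon)$ with $\delta\epsilon=w\wedge w$. A homotopy from $w$ to $w'=w+\delta u$ is a cocycle on $BG\times[0,1]$. The component of its cup square along the interval is $(w\wedge u)(u\wedge w')$, which gives \eqref{relation}. All these replacements are independent of $G$ and are the identity on $\pi_1$. So they respect the action of $\Aut(G)\times O$.
\end{proof}

Let $\Aut(G,M)$ be the group of compatible pairs in $\Aut(G)\times O(M,q)$. A module of odd order is reduced exactly when it is semisimple, and its exponent is then squarefree. So Corollary \ref{morita}, Theorem \ref{count} and Proposition \ref{cocycles} give the following.

\begin{theorem}\label{odd}
Let $n$ be odd. Let $(G,M)$ run through the isomorphism classes of finite groups with a semisimple orthogonal module which has a Lagrangian submodule, subject to $|G|^2|M|=n^2$. The Morita classes of pointed fusion categories of dimension $n$ are in bijection with the $\Aut(G,M)$-orbits of balanced elements of the sets $\HH(G,M)$. Their number is
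\begin{equation}\label{formula}
h(n)=\sum_{(G,M)}\ \sum_{m\geq0}(-1)^m\,\Big|\big(\HH(G,M)\times\Fl_m(M)\big)\big/\Aut(G,M)\Big|.
\end{equation}
Both statements hold for weakly group-theoretical categories of dimension $n$ if $M$ is only required to have a Lagrangian subgroup.
\end{theorem}

The terms with $M=0$ count the pointed fusion categories of dimension $n$ up to tensor equivalence. The remaining terms are the exact correction for Morita equivalence.

\subsection{A mass formula}
Let $p$ be an odd prime. Every fusion category of dimension $p^\ell$ is Morita equivalent to a pointed one \cite{DGNO2}. In this dimension $G$ is a $p$-group, so it acts trivially on $M$, and $M$ is the hyperbolic space $\IF_p^{2r}$. By the Solomon--Tits theorem \cite[\S4.12]{AB}, the alternating sum of the permutation representations on the sets $\Fl_m(M)$ is $(-1)^r$ times the Steinberg representation of $O(M)$. In particular
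\begin{equation}\label{steinberg}
\sum_{m\geq0}(-1)^m|\Fl_m(M)|=(-1)^rp^{r(r-1)}.
\end{equation}

Let $N_r(G)$ be the number of classes $w\in H^2(G,\IF_p^{2r})$ for which $w\wedge w$ is trivial in $H^4(G,\Cx)$. Put $a_0=1$, and for $r\geq1$ put
$$a_r=\frac{(-1)^r\,p^{2r}}{2(p^r-1)\prod_{i=1}^{r-1}(p^{2i}-1)}.$$
Recall that the Brauer--Picard group $\BrPic(\CC)$ is isomorphic to $\Aut^{br}(\ZZ(\CC))$ \cite[Thm.~1.1]{ENOH}.

\begin{theorem}\label{mass}
Let $\CC$ run through the Morita classes of fusion categories of dimension $p^\ell$. Then
$$\sum_{\CC}\frac{|\Aut_\otimes(\mathrm{id}_{\ZZ(\CC)})|}{|\BrPic(\CC)|}
=\sum_{r=0}^{\ell}a_r\sum_{|G|=p^{\ell-r}}\frac{|G|}{|\Aut(G)|}\cdot\frac{|H^1(G,\Cx)|\,|H^3(G,\Cx)|}{|H^2(G,\Cx)|}\cdot\frac{N_r(G)}{|H^1(G,\IF_p)|^{2r}}.$$
\end{theorem}
\begin{proof}
The cardinality of a finite 2-groupoid is the sum of $|\pi_2|/|\pi_1|$ over its components. It is multiplicative in fibrations over a connected base. The left hand side is the cardinality of the 2-groupoid of the centers $\BB=\ZZ(\CC)$.

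Group the chains in the first identity of \eqref{euler} according to their least element. We find that the left hand side is the cardinality of the 2-groupoid of pairs $(\BB,T)$ with $T$ reducing, where each pair has the weight \eqref{steinberg}.

Fix $G$ and $r$. The pairs with $T\simeq\Rep(G)$ fiber over the 2-groupoid of symmetric categories equivalent to $\Rep(G)$. This base has cardinality $|Z(G)|/|\Out(G)|=|G|/|\Aut(G)|$. The fiber consists of $G$-crossed categories \cite[\S4.4]{DGNO}.

These in turn fiber over the 2-groupoid of braided categories equivalent to $\CC(M,q)$, which has cardinality $|M|/|O(M)|$. The new fiber is the space of based maps $BG\to\mathfrak P(\CC(M,q))$ which are trivial on $\pi_1$.

This last space fibers over $N_r(G)$ components of the space of based maps $BG\to K(M,2)$. Each of these components has cardinality $|H^1(G,M)|^{-1}$. The fiber is the space of based maps $BG\to K(\Cx,3)$, whose cardinality is $|H^3(G,\Cx)|\,|H^1(G,\Cx)|/|H^2(G,\Cx)|$.

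Finally, for $r\geq1$ we have $|O(M)|=2p^{r(r-1)}(p^r-1)\prod_{i=1}^{r-1}(p^{2i}-1)$. So the weight \eqref{steinberg} times $|M|/|O(M)|$ equals $a_r$.
\end{proof}

For $\ell=1$ the right hand side is $\frac{p^3}{p-1}-\frac{p^2}{2(p-1)}$. This agrees with the sum $\frac{p^2}{2(p-1)}+\frac{p^2}{2}+\frac{p^2}{2}$ over the three metric groups of order $p^2$ with a Lagrangian subgroup.

\section{Examples}\label{examples}

\subsection{Cyclic groups of order $p^2$}
The center of $\Vect(\integer/p^2,1)$ is $\CC(Q,q)$, where $Q=\langle e_1,e_2\rangle\cong(\integer/p^2)^2$ and $q(xe_1+ye_2)=e^{2\pi ixy/p^2}$. The maximal isotropic subgroups intersect trivially, so the Tannakian radical of \cite{GN} is trivial.

On the other hand, $s(\Vect)$ corresponds to the Lagrangian subgroup $pQ$, and this is the canonical subcategory. So the normal form has $G=(\integer/p)^2$ and $M=0$. For $p=2$ it is the twisted category over $(\integer/2)^2$ which is shown in \cite[\S4.1]{Uribe} to be Morita equivalent to $\Vect(\integer/4,1)$. For odd $p$ the poset $\PP(\BB)$ is the path
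$$\langle e_1\rangle\supset\langle pe_1\rangle\subset pQ\supset\langle pe_2\rangle\subset\langle e_2\rangle,$$
and the canonical subcategory is its midpoint.

\subsection{Pointed fusion categories of dimension $p^3$}
Let $p$ be odd. We evaluate the terms of \eqref{formula} with $M=\IF_p^{2r}$ and $r\geq1$.

For $r=3$ the group $G$ is trivial. By Witt's theorem, the orbits of flags correspond to the subsets of $\{1,2,3\}$, so the contribution is zero.

For $r=2$ we have $G=\integer/p$, and $w$ is a vector of $M$. If $w=0$, then $O(M)$ fixes every class $(0,\epsilon)$. If $w\neq0$, then $\epsilon$ is unique, and the stabilizer of the class acts on $M$ as the full stabilizer of the line through $w$. Counting orbits on $\Fl_0$, $\Fl_1$ and $\Fl_2$ gives $1-2+1$, $1-5+4$ or $1-3+2$, according as $w$ is zero, isotropic or anisotropic. Again the contribution is zero.

For $r=1$ the set $\Fl_1(M)$ consists of the two isotropic lines. The contribution is minus the number of orbits in $\HH(G,M)$ whose stabilizer does not exchange these lines. If $w$ takes values in an anisotropic line, a reflection fixes $(w,\epsilon)$ and exchanges them.

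The only other classes which do not take values in an isotropic line occur for $G=(\integer/p)^2$. Let $x,y$ be a basis of $V=H^1(G,\IF_p)$, so that $H^3(G,\Cx)\cong\Sym^2V$. Write $w=\mathrm{Bock}(a)+xy\otimes v$ with $a\in V\otimes M$ and $v\in M$. The condition on $w\wedge w$ says that $a$ is orthogonal to $v$. There are two cases.
\begin{itemize}
\item If $v=0$ and $a$ has rank two, then $\epsilon$ is unique and the stabilizer maps onto $O(M)$.
\item If $v$ is anisotropic, combine $-1\in\Aut(G)$ with the reflection fixing $v$. This involution fixes the class of $w$ and acts on the fiber over it by a translation. The fiber has odd order, so the translation is trivial.
\end{itemize}
In both cases the stabilizer exchanges the lines.

There remain the classes $w=(F,0)$ with $0\neq F\in H^2(G,\IF_p)$, whose stabilizers preserve both lines. Here $\epsilon$ lies in $H^3(G,\Cx)/(H^1(G,\IF_p)\wedge F)$, and we count orbits under the stabilizer of the line through $F$ in $\Aut(G)$:
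$$\begin{array}{c|c|c|c}
G & F & \text{group containing }\epsilon & \text{orbits}\\ \hline
\integer/p^2 & \text{a generator} & \IF_p & 3\\
(\integer/p)^2 & \mathrm{Bock}(x) & \Sym^2(V/x) & 3\\
(\integer/p)^2 & xy & \Sym^2V & 5\\
(\integer/p)^2 & xy+\mathrm{Bock}(x) & \Sym^2(V/x) & p
\end{array}$$
In the first two rows the stabilizer acts through the squares in $\IF_p^*$. In the third it is $GL(V)$, and in the fourth it acts trivially.

Therefore $h(p^3)$ is the number of pointed fusion categories of dimension $p^3$, minus $p+11$. There are $6p+43$ such categories \cite{MMU}, so
$$h(p^3)=5p+32.$$
This agrees with the classification in \cite{MMU}, and for $p=3$ with the $47$ classes found by computer in \cite[Thm.~4.4]{MS1}.

\end{document}
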